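\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ocal}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An elementary proof of the polar degree formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degrees of the polar map of a complex projective hypersurface are, up to sign, Euler characteristics. We deduce this from the classical Poincar\'e--Hopf theorem by comparing two explicit vector fields on an open subset of $\C^n$. The formulas of Fassarella and Medeiros for the polar degrees of a union follow, for arbitrary hypersurfaces in any dimension.
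\end{abstract}
\maketitle

\section{Introduction}

Let $D\subset\P^n$ be the hypersurface defined by a nonconstant complex homogeneous polynomial $f$, possibly with multiple factors. The partial derivatives of $f$ define the \emph{polar map} $\nabla f\colon\P^n\dashrightarrow\Pd^n$. The number of points in its generic fiber is the \emph{polar degree} $d_t(D)$. Dimca and Papadima \cite[Thm.~1]{DP} discovered that this number is a signed Euler characteristic, and Huh \cite{Huh} extended their formula to all the projective degrees of $\nabla f$. Fassarella and Medeiros \cite{FM} reproved these results and obtained formulas for the degrees of a union, with which they classified the plane curves of polar degree at most three.

The proofs known to us rest on substantial theory. The one in \cite{DP} uses stratifications, polar curves and a Lefschetz theorem of Hamm. The one in \cite{FM} uses the results of Fassarella and Pereira on foliations \cite{FP}, resolution of singularities and the logarithmic Gauss--Bonnet theorem. A later proof by Aluffi \cite{Alu} starts from his formula for the Chern--Schwartz--MacPherson class of a hypersurface and uses Teissier's idealistic Bertini theorem. These approaches have merits that ours lacks: the first describes a homotopy type, and the other two are algebro-geometric.

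The purpose of this note is to prove the formulas without analyzing the singularities of $D$ at all. Here is the plan, together with the statements.

\medskip
Section~2 contains the main argument. Writing $e$ for the topological Euler characteristic, we prove in Theorem~\ref{thm:top}: \emph{for a generic hyperplane $H$,}
\begin{equation}\label{eq:top}
d_t(D)=(-1)^n e\big(\P^n\setminus(D\cup H)\big).
\end{equation}
If $g$ is the equation of $D$ in $\C^n=\P^n\setminus H$, the gradient of $\arg g$ has $d_t(D)$ zeros, while the gradient of $\frac12|z|^2-\log|g|$ points out of large compact subsets of $\{g\ne0\}$. A short computation shows that the two fields are linearly independent outside a compact set, so the Poincar\'e--Hopf theorem applies. No resolution, stratification, Lefschetz theorem or characteristic class is needed for \eqref{eq:top}.

\medskip
In Section~3 we read off the plane formulas of \cite[Thm.~3.1]{FM}, and with them Dolgachev's list of homaloidal curves.

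\medskip
Section~4 treats the projective degrees $d_i$, where $0\le i\le n-1$. In Theorem~\ref{thm:main} we obtain the general result \cite[Cor.~4.3]{FM} in full: \emph{for any hypersurfaces $D,D_1,D_2$, a generic linear subspace $\P^{n-i}$ and a generic hyperplane $H$,}
\begin{align}
d_i(D)&=(-1)^{n-i}\big(1-e(D\cap\P^{n-i}\setminus H)\big),\label{eq:di}\\
d_i(D_1\cup D_2)&=d_i(D_1)+d_i(D_2)+(-1)^{n-i}\big(e(D_1\cap D_2\cap\P^{n-i}\setminus H)-1\big).\label{eq:union}
\end{align}
The expressions for $d_t$ in terms of Milnor numbers and of logarithmic forms are recovered in Section~5.

\section{From vector fields to polar maps}

We shall use the \emph{Poincar\'e--Hopf theorem} in its textbook form \cite[\S6]{Mi1}. Let $K\subset\R^m$ be a compact $m$-manifold with boundary, and let $\xi$ be a smooth vector field on $K$ which has isolated zeros and points outward along $\partial K$. Then the indices of the zeros add up to $e(K)$. The index of a nondegenerate zero is the sign of the Jacobian determinant of $\xi$.

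Let $n\geq1$, let $f\in\C[x_0,\dots,x_n]$ be homogeneous of degree $k\ge1$, and put $D=Z(f)$. By Euler's relation $\sum x_jf_{x_j}=kf$, the map
\[
\nabla f(x)=(f_{x_0}(x):\cdots:f_{x_n}(x))
\]
is regular at every $x\notin D$, and for such $x$ the hyperplane $\nabla f(x)$ does not contain $x$. Let $\Gamma\subset\P^n\times\Pd^n$ be the closure of the graph of $\nabla f$ over $\P^n\setminus D$, with projections $p\colon\Gamma\to\P^n$ and $q\colon\Gamma\to\Pd^n$. It is irreducible of dimension $n$. The closed subset $B=p^{-1}(D)$ therefore has dimension at most $n-1$, and $\Gamma\setminus B\cong\P^n\setminus D$.

\begin{lemma}\label{lem:generic}
For a generic hyperplane $H\in\Pd^n$ there are exactly $d_t(D)$ points $x$ with $(x,H)\in\Gamma$. None of them lies on $D\cup H$, and the differential of $\nabla f$ is invertible at each of them.
\end{lemma}
\begin{proof}
Since $\dim B<n$, a generic $H$ lies outside $q(B)$. Then $(x,H)\in\Gamma$ means that $x\notin D$ and $\nabla f(x)=H$, which forces $x\notin H$. The number of such points is $d_t(D)$ by definition, and $H$ is a regular value by generic smoothness.
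\end{proof}

The second ingredient is a weak form of \L ojasiewicz's gradient inequality. We include the usual proof by arcs.

\begin{lemma}\label{lem:pole}
Let $g\in\C[z_1,\dots,z_n]$ be nonzero and let $w=(g_{z_1}/g,\dots,g_{z_n}/g)$. Then $w$ is unbounded along every sequence in $\{g\ne0\}$ that converges to a zero of $g$.
\end{lemma}
\begin{proof}
Otherwise the Zariski closure $W\subset\C^n\times\C^n$ of the graph of $w$ has a point where $g=0$. Any two points of an irreducible variety lie on an irreducible curve \cite[\S6]{Mu}, so we may join this point to a point of the graph by such a curve in $W$. Normalizing the curve, we get a holomorphic arc $s\mapsto(a(s),b(s))$ in $W$ such that $\gamma(s)=g(a(s))$ has an isolated zero at $s=0$. Thus $\gamma'/\gamma$ has a pole at $0$. But the chain rule gives $\gamma'/\gamma=\sum b_j(s)a_j'(s)$, which is holomorphic.
\end{proof}

\begin{theorem}\label{thm:top}
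For any hypersurface $D\subset\P^n$ and a generic hyperplane $H$, the complement $U=\P^n\setminus(D\cup H)$ satisfies $e(U)=(-1)^nd_t(D)$.
\end{theorem}
\begin{proof}
Take $H$ as in Lemma~\ref{lem:generic} and choose coordinates with $H=Z(x_0)$, that is, $H=(1:0:\cdots:0)$ in $\Pd^n$. Put $g(z)=f(1,z)$, so that $U=\{g\ne0\}\subset\C^n$, and define $w$ as in Lemma~\ref{lem:pole}. By Euler's relation, on $U$ we have
\begin{equation}\label{eq:affine}
\textstyle\nabla f(1:z)=\big(k-\sum z_jw_j:w_1:\cdots:w_n\big).
\end{equation}
Consider the following vector fields on $U\subset\C^n=\R^{2n}$:
\[
u=z-\overline w,\qquad v=\sqrt{-1}\,\overline w.
\]

The field $u$ is the Euclidean gradient of $\varphi=\frac12|z|^2-\log|g|$. Each sublevel set
\[
\{\varphi\le R\}=\big\{z\in\C^n : \exp(\tfrac12|z|^2-R)\le|g(z)|\big\}
\]
is closed and bounded in $\C^n$, hence compact.

By \eqref{eq:affine}, the zeros of $v$ are the $d_t(D)$ points of Lemma~\ref{lem:generic}. Near each of them the polar map reads $w/(k-\sum z_jw_j)$, and its differential at the point is $dw/k$. So $dw$ is a complex linear isomorphism there. Complex linear isomorphisms have positive real determinant and conjugation has determinant $(-1)^n$. Hence every zero of $v$ has index $(-1)^n$.

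\smallskip
We claim that \emph{the set $\Sigma\subset U$ where $u$ and $v$ are linearly dependent over $\R$ is compact}. At a point of $\Sigma$ with $v\ne0$ we have $u=tv$ for some real $t$. This says that $w=\overline z/\lambda$, where $\lambda=1-t\sqrt{-1}$. Substituting in \eqref{eq:affine}, we find
\begin{equation}\label{eq:key}
\nabla f(1:z)=\big(k\lambda-|z|^2:\overline z_1:\cdots:\overline z_n\big)
\qquad\text{and}\qquad |w|\le|z|.
\end{equation}
As $\Sigma$ is closed in $U$, it is enough to show that a sequence in $\Sigma$ cannot converge in $\P^n$ to a point $x\in D\cup H$. Since $v$ has finitely many zeros, we may assume that \eqref{eq:key} holds along the sequence. If $x\in H$, then $|z|\to\infty$. The first coordinate in \eqref{eq:key} has real part $k-|z|^2$, whatever the value of $t$, and the others have modulus at most $|z|$. Hence $\nabla f(1:z)\to H$ and $(x,H)\in\Gamma$, contrary to Lemma~\ref{lem:generic}. If $x\in D\setminus H$, then $|w|\le|z|$ stays bounded, contrary to Lemma~\ref{lem:pole}. The claim is proved.

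\smallskip
Choose $R$ larger than all values of $\varphi$ on $\Sigma$. Since $u\neq0$ on $\{\varphi\ge R\}$, the set $K=\{\varphi\le R\}$ is a compact manifold with boundary, $u$ points outward along $\partial K$, and the flow of $-u/|u|^2$ gives a deformation retraction of $U$ onto $K$. Take a smooth function $\rho\colon U\to[0,1]$ equal to $0$ near $\Sigma$ and to $1$ on $\partial K$, and set
\[
\xi=\rho u+(1-\rho)v.
\]
This field equals $u$ on $\partial K$ and $v$ near $\Sigma$. It has no zero outside $\Sigma$, where $u$ and $v$ are independent. So it has the same zeros and indices as $v$, and the Poincar\'e--Hopf theorem gives $e(U)=e(K)=(-1)^nd_t(D)$.
\end{proof}

The field $v$ is the gradient of $\arg g$. The idea of locating the points where it is proportional to the radial field is Milnor's \cite[\S4]{Mi2}, and N\'emethi and Zaharia \cite{NZ} used it at infinity. Critical points of $|g|$ or $\arg g$ have also been related to the topology of $\{g\neq0\}$ before, for instance by Silvotti \cite{Si}, who passes to a normal crossings model, and by Kohno and Pajitnov \cite{KP} for hyperplane arrangements. What appears to be new here is the use of $u$ in place of the radial field, together with \eqref{eq:key}, which controls the behavior along $H$ and along $D$ at once.

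\begin{remark}\label{rmk:add}
Theorem~\ref{thm:top} shows that $d_t(D)$ depends only on the set $D$, which is \cite[Cor.~2]{DP}. To put the theorem in the form used in \cite{FM}, recall that $e(X)=e(Y)+e(X\setminus Y)$ for any Zariski closed subset $Y$ of a complex algebraic set $X$ \cite[\S4.5 and its notes]{Fu}. As $e(\C^n)=1$, we get
\begin{equation}\label{eq:affinepart}
d_t(D)=(-1)^n\big(1-e(D\setminus H)\big).
\end{equation}
The same property gives, for Zariski closed subsets $A_1,A_2\subset\C^n$,
\begin{equation}\label{eq:incl}
1-e(A_1\cup A_2)=\big(1-e(A_1)\big)+\big(1-e(A_2)\big)+\big(e(A_1\cap A_2)-1\big).
\end{equation}
\end{remark}

\section{Polar maps of plane curves}

For $n=2$, the right-hand side of \eqref{eq:affinepart} can be computed by counting points.

\begin{theorem}\label{thm:plane}\
\begin{enumerate}[{\rm1.}]
\item If $C\subset\P^2$ is an irreducible curve of degree $k$ and geometric genus $p_g$, with $r_x$ branches at the point $x$, then
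\[
\textstyle d_t(C)=k-1+2p_g+\sum_{x\in C}(r_x-1).
\]
\item If the curves $C_1,C_2\subset\P^2$ share no component, then
\[
d_t(C_1\cup C_2)=d_t(C_1)+d_t(C_2)+\#(C_1\cap C_2)-1.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The normalization of $C$ has Euler characteristic $2-2p_g$ and has $r_x$ points over $x$. A generic line $H$ meets $C$ in $k$ points. Thus $e(C\setminus H)=2-2p_g-\sum(r_x-1)-k$, and \eqref{eq:affinepart} gives the first formula. The second follows from \eqref{eq:affinepart} and \eqref{eq:incl} with $A_j=C_j\setminus H$, because $H$ misses the finite set $C_1\cap C_2$.
\end{proof}

This is \cite[Thm.~3.1]{FM}, and its first part goes back to \cite{Do}. The proof in \cite{FM} uses the genus formula, Milnor's identity $\mu=2\delta-r+1$ and the formula for the Milnor number of a product of germs. For completeness we recall from \cite{FM} how Dolgachev's classification \cite[Thm.~4]{Do} follows.

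\begin{cor}
The reduced plane curves with $d_t=1$ are the triangles, the smooth conics, and the unions of a smooth conic with one of its tangents.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:plane}, an irreducible curve has $d_t=0$ if it is a line, $d_t=1$ if it is a conic, and $d_t\ge2$ otherwise. Moreover $d_t(C_1\cup C_2)\ge d_t(C_1)+d_t(C_2)$ for curves sharing no component, with equality exactly when they meet in one point. So a curve with $d_t=1$ consists of lines and at most one conic. If there is a conic, the union of the lines meets it in at most one point, and is therefore empty or a tangent. Concurrent lines give $d_t=0$. Any other union of lines contains a triangle, for which $d_t=1$, and a fourth line would meet the triangle in at least two points.
\end{proof}

\section{Linear sections and the Euler characteristic}

For $0\le i\le n-1$, the \emph{projective degree} $d_i(D)$ is the degree of the closure of the preimage under $\nabla f$ of a generic $i$-dimensional linear subspace of $\Pd^n$. In particular $d_0=d_t$. As for any rational map, these numbers are the multidegrees of the graph \cite[Example~19.4]{Ha}:
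\[
\textstyle d_i(D)=\int_\Gamma h^i\,\check h^{\,n-i},
\]
where $h$ and $\check h$ are the pullbacks of the hyperplane classes by $p$ and $q$. Their behavior under hyperplane sections is a second consequence of Lemma~\ref{lem:generic}.

\begin{lemma}\label{lem:section}
Let $1\le i\le n-1$. For a generic hyperplane $H$ we have $d_i(D)=d_{i-1}(D\cap H)$, where $D\cap H$ is the hypersurface of $H\cong\P^{n-1}$ defined by $f|_H$.
\end{lemma}
\begin{proof}
A generic $H$ does not contain the image under $p$ of any component of $B$. The divisor $p^*H$ on $\Gamma$ then meets $B$ in dimension at most $n-2$, so it has no component inside $B$. Outside $B$ it is isomorphic to $H\setminus D$. As a cycle, it is therefore the closure $Y$ of the graph of $\nabla f$ over $H\setminus D$, with multiplicity one.

Restricting linear forms to $H$ defines the linear projection $\pi\colon\Pd^n\setminus\{H\}\to\Pd^{n-1}$ with center at the point $H$, and $\pi\circ\nabla f=\nabla(f|_H)$ on $H\setminus D$. By Lemma~\ref{lem:generic} there is no point $(x,H)\in\Gamma$ with $x\in H$, so $q(Y)$ misses the center. Hence $\mathrm{id}\times\pi$ is a birational \emph{morphism} from $Y$ onto the closure $\Gamma'$ of the graph of $\nabla(f|_H)$. Since $\pi^*\Ocal(1)=\Ocal(1)$, it pulls the two hyperplane classes of $\Gamma'$ back to those of $Y$. By the projection formula,
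\[
\textstyle d_i(D)=\int_Y h^{i-1}\check h^{\,n-i}=\int_{\Gamma'}h^{i-1}\check h^{\,n-i}=d_{i-1}(D\cap H).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $D,D_1,D_2\subset\P^n$ be any hypersurfaces and let $0\le i\le n-1$. Then \eqref{eq:di} and \eqref{eq:union} hold for a generic linear subspace $\P^{n-i}$ and a generic hyperplane $H$.
\end{theorem}
\begin{proof}
Applying Lemma~\ref{lem:section} $i$ times gives $d_i(D)=d_t(D\cap\P^{n-i})$. So \eqref{eq:di} is formula \eqref{eq:affinepart} in $\P^{n-i}$. (The hyperplanes are chosen one after another, with $H$ last. The conditions imposed on them are constructible, so they hold on a dense open set of choices.) In particular $d_i(D)$ depends only on the set $D$. Now \eqref{eq:union} follows from \eqref{eq:di} and \eqref{eq:incl} with $A_j=D_j\cap\P^{n-i}\setminus H$.
\end{proof}

The statement of Lemma~\ref{lem:section} is known. In \cite{FM} it is drawn from the study of Gauss maps of foliations in \cite[Cor.~2]{FP}, while Huh \cite{Huh} follows Teissier and works with integral closures of Jacobian ideals. The passage from \eqref{eq:di} to \eqref{eq:union} is the one in \cite{FM}. For an earlier formula of this kind see \cite[Prop.~5]{Di}.

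\section{Applications}

\begin{example}
Suppose that $f$ is reduced of degree $k\geq2$ and that $D$ has isolated singularities. In the proof of Theorem~\ref{thm:top} we may take $H$ transverse to $D$. Then $f_{x_1},\dots,f_{x_n}$ have no common zero on $H$, so by B\'ezout's theorem $g$ has $(k-1)^n$ critical points, counted with multiplicity. Those on $D$ are its singular points $x$, and their multiplicities are the Milnor numbers $\mu_x$. The others are the $d_t(D)$ simple zeros of $w$. We recover \cite[Prop.~2.3]{FM}, by essentially the count made there:
\[
\textstyle d_t(D)=(k-1)^n-\sum\mu_x.
\]
\end{example}

\begin{example}
Let $\sigma\colon X\to\P^n$ be an embedded resolution of $D$ which is an isomorphism over $\P^n\setminus D$. For generic $H$, the divisor $E=\sigma^{-1}(D\cup H)$ has simple normal crossings and $X\setminus E\cong U$. The logarithmic Gauss--Bonnet theorem \cite{No} states that $\int_Xc_n(\Omega^1_X(\log E))=(-1)^ne(X\setminus E)$. Theorem~\ref{thm:top} thus yields
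\[
\textstyle d_t(D)=\int_Xc_n\big(\Omega^1_X(\log E)\big).
\]
This is \cite[Prop.~4.1]{FM}, first proved in \cite{FP}. It is the starting point for \eqref{eq:top} in \cite{FM}, whereas here it is a consequence.
\end{example}

\begin{thebibliography}{Huh}

\bibitem[Alu]{Alu} P.~Aluffi, \emph{Euler characteristics of general linear sections and polynomial Chern classes}, Rend. Circ. Mat. Palermo \textbf{62} (2013), 3--26; arXiv:1207.6638.

\bibitem[Di]{Di} A.~Dimca, \emph{On polar Cremona transformations}, An. \c{S}t. Univ. Ovidius Constan\c{t}a \textbf{9} (2001), 47--54.

\bibitem[DP]{DP} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements}, Ann. of Math. \textbf{158} (2003), 473--507.

\bibitem[Do]{Do} I.~Dolgachev, \emph{Polar Cremona transformations}, Michigan Math. J. \textbf{48} (2000), 191--202.

\bibitem[FM]{FM} T.~Fassarella and N.~Medeiros, \emph{On the polar degree of projective hypersurfaces}, J. London Math. Soc. \textbf{86} (2012), 259--271. Statements are numbered as in arXiv:1108.2676.

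\bibitem[FP]{FP} T.~Fassarella and J.~V.~Pereira, \emph{On the degree of polar transformations. An approach through logarithmic foliations}, Selecta Math. \textbf{13} (2007), 239--252; arXiv:0705.1867.

\bibitem[Fu]{Fu} W.~Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[Ha]{Ha} J.~Harris, \emph{Algebraic geometry: a first course}, Springer, 1992.

\bibitem[Huh]{Huh} J.~Huh, \emph{Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs}, J. Amer. Math. Soc. \textbf{25} (2012), 907--927.

\bibitem[KP]{KP} T.~Kohno and A.~Pajitnov, \emph{Circle-valued Morse theory for complex hyperplane arrangements}, arXiv:1101.0437.

\bibitem[Mi1]{Mi1} J.~Milnor, \emph{Topology from the differentiable viewpoint}, University Press of Virginia, 1965.

\bibitem[Mi2]{Mi2} J.~Milnor, \emph{Singular points of complex hypersurfaces}, Princeton University Press, 1968.

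\bibitem[Mu]{Mu} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[NZ]{NZ} A.~N\'emethi and A.~Zaharia, \emph{Milnor fibration at infinity}, Indag. Math. \textbf{3} (1992), 323--335.

\bibitem[No]{No} Y.~Norimatsu, \emph{Kodaira vanishing theorem and Chern classes for $\partial$-manifolds}, Proc. Japan Acad. Ser. A \textbf{54} (1978), 107--108.

\bibitem[Si]{Si} R.~Silvotti, \emph{On a conjecture of Varchenko}, Invent. Math. \textbf{126} (1996), 235--248.

\end{thebibliography}

\end{document}
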